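\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hl}{\widehat{\lambda}}

\begin{document}
\begin{center}
{\LARGE\bf A classification of small time heat kernel\\[0.2cm] asymptotics at the cut locus}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, up to a factor $t^{o(1)}$, all possible small time behaviours of the heat kernel between two points of a smooth complete Riemannian manifold. No analyticity, genericity or nondegeneracy is assumed. Let $\beta$ be the lower growth exponent of the amplitude $t^{n/2}e^{d^2/4t}p_t$. If $\beta<5/4$, the amplitude follows a power law and $\beta$ is the singularity index of a polynomial, hence rational. If $\beta\ge5/4$, the amplitude is $t^{1-\lfloor4\beta\rfloor/2}$ times the Laplace transform of a positive measure. Every function allowed by these two rules occurs for a metric arbitrarily close to that of a round sphere.
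\end{abstract}

\section{Introduction}

For small times, the heat kernel of a Riemannian manifold is governed by the minimizing geodesics. To leading order it sees only their length. Throughout the paper $M$ is a smooth complete connected Riemannian manifold of dimension $n\ge2$, with distance $d$ and heat kernel $p_t$, and $x\neq y$ are two of its points.

\begin{theorem}[see \cite{Var}]
We have $\lim_{t\to0}4t\log p_t(x,y)=-d^2(x,y)$.
\end{theorem}

The way in which geodesics from $x$ focus at $y$ appears at the next order, in the \emph{amplitude}
\[
A(t):=t^{n/2}\,e^{d^2(x,y)/4t}\,p_t(x,y).
\]

\begin{theorem}[see \cite{Mol,BBN}]
For small $t$ we have $c\le A(t)\le Ct^{-(n-1)/2}$. If $x$ and $y$ are not conjugate along any minimizing geodesic, then $A$ has a positive limit. Otherwise $A(t)\ge ct^{-1/4}$.
\end{theorem}

Barilari and Jendrej \cite{BJ} showed that the rate $t^{-1/4}$ is attained on oblate ellipsoids, and generic metrics in low dimension are treated in \cite{BBCN}. These works rely on Molchanov's formula, which writes $A$ as a Laplace integral whose phase is the \emph{hinged energy function}. When the phase is analytic, $A$ behaves like a rational power of $t$ times a power of $\log t$ \cite{AGV}.

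For a smooth metric this theory does not apply. A.~Bella\"iche \cite{Bel} and Neel and Sacchelli \cite{NS} showed that essentially any smooth nonnegative function can occur as the phase, and C.~Bella\"iche \cite{Bel} discussed the resulting difficulties. It is observed in \cite{NS} that in the general smooth case even the leading order does not seem to be known. Results on arbitrary smooth phases in two variables can be found in \cite{Gr1,Gr2}.

Our goal is to decide which functions $A$ occur. We write $F\asymp G$ if $F/G$ is bounded above and below by positive constants, and $F\simeq G$ if $F(t)=t^{o(1)}G(t)$ as $t\to0$. We set
\[
\beta:=\liminf_{t\to0}\frac{\log A(t)}{\log(1/t)},\qquad
\overline\beta:=\limsup_{t\to0}\frac{\log A(t)}{\log(1/t)}.
\]
If a real polynomial $P$ in $k$ variables has a strict local minimum $P(0)=0$, the volume of $\{P\le\eps\}$ near $0$ is $\eps^{\lambda+o(1)}$ for a rational $\lambda$. The number $k/2-\lambda$ is the \emph{singularity index} of the minimum \cite{AGV}. Let $\cI=\{0,\frac14,\frac13,\frac38,\dots\}\subset\mathbb Q$ be the set of all these indices, for all $k$. Finally, for a finite positive measure $\mu$ on $[0,1]$ let $\cL_\mu(t):=\int e^{-\sigma/t}d\mu(\sigma)$.

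\begin{theorem}\label{t:main}
The amplitude satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $\beta<5/4$, $\beta\in\cI$ and $A(t)\simeq t^{-\beta}$;
\item[(ii)] $\beta\ge5/4$ and $A(t)\simeq t^{1-\lfloor4\beta\rfloor/2}\,\cL_\mu(t)$ for some finite positive measure $\mu$ on $[0,1]$.
\end{itemize}
Conversely, let $F$ be a positive function which satisfies (i) or (ii), with $\beta$ its own lower exponent. Then $F\simeq A$ for two points of a sphere which are joined by a single minimizing geodesic. The metric can be taken conformal and arbitrarily $C^\infty$-close to the round one. In case (ii) the sphere has dimension $\lfloor4\beta\rfloor$.
\end{theorem}

\begin{corollary}\label{c:pairs}
The pairs $(\beta,\overline\beta)$ which occur are exactly those for which
\[
\beta=\overline\beta\in\cI\cap[0,\tfrac54)\qquad\text{or}\qquad
\tfrac54\le\beta\le\overline\beta\le\tfrac12\lfloor4\beta\rfloor-1 .
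\]
\end{corollary}

Thus $5/4$ is a sharp threshold, independent of the dimension. Below it there is always a power law with a rational exponent. From it onwards every real exponent occurs, and the exponent need not exist. Even then the oscillation is constrained: for example, $\beta<3/2$ forces $\overline\beta\le3/2$, and $\beta<7/4$ forces $\overline\beta\le2$.

The classification concerns all dimensions at once, and it does not describe the factor $t^{o(1)}$. That factor cannot be dropped, even on surfaces (see Remark \ref{r:jets}).

The proof compares the phase, slice by slice, with polynomials, in the spirit of Yomdin \cite{Yom}. The main point is that slices of the phase cannot approach, to infinite order, polynomials that are more degenerate than its Taylor series allows. We combine this with the stability theorem of Karpushkin \cite{Kar} and with a new relative estimate for nonnegative polynomials. The proof of that estimate borrows the elimination of one variable at a time from Phong, Stein and Sturm \cite{PSS}. Our examples adapt Varchenko's counterexample to the semicontinuity of the index \cite{Vch}.

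\subsection{Structure of the paper}
Section \ref{s:prel} reduces the problem to sublevel sets and collects the known results that we use. Section \ref{s:poly} treats polynomials and Section \ref{s:smooth} smooth functions. The direct part of Theorem \ref{t:main} is proved in Section \ref{s:direct}, and the converse in Section \ref{s:sphere}. Two technical lemmas are proved in Appendix \ref{s:app}.

\section{Preliminary material}\label{s:prel}

\subsection{Hinged energy function and sublevel sets}
We normalize the hinged energy function as
\[
h(z):=\tfrac12d^2(x,z)+\tfrac12d^2(z,y)-\tfrac14d^2(x,y).
\]
It is proper and nonnegative. Its zero set $\Gamma$ is the compact set of midpoints of minimizing geodesics from $x$ to $y$. It is smooth near $\Gamma$, and its Hessian at a point of $\Gamma$ has corank at most $n-1$ (see \cite[Section 2.1]{BJ}).

\begin{theorem}[see \cite{Mol} and {\cite[Corollary 1.6]{NS}}]\label{t:mol}
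As $t\to0$, we have $A(t)\asymp t^{-n/2}\int_{\{h\le1\}}e^{-h/t}\,d\mathrm{vol}$.
\end{theorem}

We identify a measure $\mu$ with its distribution function $\mu(\sigma):=\mu([0,\sigma])$. The integral above is then $\cL_V(t)$, where $V(\eps):=\vol\{h\le\eps\}\ge c\,\eps^{n/2}$.

\begin{lemma}\label{l:lap}
Let $T=\log(1/t)$. If $\cL_\mu(t)$ or $\mu(t)$ is bounded below by a power of $t$, then
\[
\cL_\mu(t)\simeq\sup\{\mu(\sigma)e^{-\sigma/t}:\ t\le\sigma\le tT^{3/2}\}.
\]
In particular, $\cL_\mu$ and $\mu$ have the same lower and upper exponents at $0$.
\end{lemma}
\begin{proof}
We have $\mu(\sigma)e^{-\sigma/t}\le\cL_\mu(t)$ for all $\sigma$. On the other hand,
\[
\cL_\mu(t)\le\sum_{1\le l\le T^{3/2}}\mu(lt)e^{1-l}+Ce^{-T^{3/2}},
\]
and the last term is negligible.
\end{proof}

\subsection{The index of a minimum point}
Let $f\ge0$ be continuous near $0\in\R^k$, with an isolated zero at $0$. We denote by $\lambda(f)$ the limit of $\log\vol\{f\le\eps\}/\log\eps$ as $\eps\to0$, when it exists. It is unchanged if $f$ is replaced by a comparable function, and it is additive for sums in separate variables. If $f=O(|z|^j)$, then $\lambda(f)\le k/j$. If $f$ is analytic, then by \L ojasiewicz's inequality it is comparable to one of its Taylor polynomials, so $\lambda(f)$ exists and is rational.

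Now let $f\ge0$ be smooth with $f(0)=0$, the zero being possibly non-isolated. For even $N$, the function $f_N:=f+|z|^N$ is comparable near $0$ to a polynomial. The numbers $\lambda_N:=\lambda(f_N)$ are nonincreasing, and we define
\[
\hl:=\lim_{N\to\infty}\lambda_N,\qquad b(f):=\frac k2-\hl .
\]
We call $b(f)$ the \emph{index} of $f$. It is invariant under changes of coordinates and under adding the square of a new variable. For an analytic function with an isolated zero we have $\hl=\lambda(f)$. Since $f\le f_N$, every neighborhood $U$ of $0$ satisfies
\begin{equation}\label{e:low}
\vol\{z\in U:f\le\eps\}\ge\eps^{\hl+o(1)}.
\end{equation}
Let $\kappa$ be the corank of the Hessian. By the Splitting Lemma, $f=|\xi|^2+g(w)$ in suitable coordinates, where $w\in\R^\kappa$ and $g=O(|w|^3)$. As $g\ge0$, in fact $g=O(|w|^4)$, and therefore
\begin{equation}\label{e:corank}
b(f)\ge\kappa/4 .
\end{equation}

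We need two results on analytic functions of two variables.

\begin{theorem}[see \cite{Kar,PSS}]\label{t:kar}
Let $g(w;P)$ be real analytic near $(0,P_0)\in\R^2\times\R^l$. Assume that $g_0=g(\cdot\,;P_0)$ is nonnegative with an isolated zero at $0$, and let $\gamma<\lambda(g_0)$. Then there are a neighborhood $U$ of $0$ and a constant $C$ such that $\vol\{w\in U:|g(w;P)|\le\eps\}\le C\eps^\gamma$ for $0<\eps\le1$ and $P$ near $P_0$.
\end{theorem}

\begin{theorem}[see \cite{PS} and {\cite[Theorem 1.3]{Col}}]\label{t:acc}
As $g$ ranges over the real analytic germs in two variables with an isolated zero, the numbers $\lambda(|g|)$ can accumulate only at $0$ and at the points $1/j$, where $j\ge1$ is an integer.
\end{theorem}

\subsection{Semialgebraic sets}
We use the Tarski--Seidenberg theorem and cell decomposition freely \cite{BCR}. A positive semialgebraic function of $\rho\in(0,1]$ is asymptotic to $c\rho^q$ as $\rho\to0$, with $q$ rational. Hence, if $Z'\subset Z$ are compact semialgebraic sets and $\Phi$ is semialgebraic and locally bounded on $Z\setminus Z'$, then
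\begin{equation}\label{e:loj}
|\Phi|\le C\dist(\cdot,Z')^{-J}\quad\text{on }Z\setminus Z'
\end{equation}
for some $C,J\ge0$. Here $\dist(\cdot,\emptyset):=1$.

Volume is not a semialgebraic function of the parameters. The next lemma, proved in Appendix \ref{s:app}, provides a substitute.

\begin{lemma}\label{l:W}
Let $(S_P)$ be a semialgebraic family of subsets of $[-1,1]^m$. There is a semialgebraic function $W$ such that, for every $\delta>0$,
\[
c_\delta\vol(S_P)^{1+\delta}\le W(P)\le\vol(S_P).
\]
In particular, $\vol(S_P)\le C_\delta\,\eta^{-\delta}W(P)+\eta^m$ for all $0<\eta\le1$.
\end{lemma}

\section{Proof of Theorem \ref{t:main}}

\subsection{Deformations of polynomial minima}\label{s:poly}
Fix $m\ge2$ and an even integer $L$. Let $\cQ$ be the set of polynomials $Q$ on $\R^m$ of degree at most $L$, with coefficients bounded by a fixed constant, such that $Q(u)\ge|u|^L$ for $|u|\le1$. It is compact and semialgebraic. Let $V(Q,\eps)$ be the volume of $\{|u|\le1:Q(u)\le\eps\}$, and let $W(Q,\eps)$ be the corresponding function from Lemma \ref{l:W}. For $\gamma>0$ and $0<\eta\le\eps\le1$ we consider an absolute and a relative estimate:
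\[
(B_\gamma)\quad V(Q,\eta)\le C\eta^\gamma,
\qquad\qquad
(R_\gamma)\quad V(Q,\eta)\le C(\eta/\eps)^\gamma\,V(Q,\eps).
\]
An estimate \emph{holds near $Q_0$} if it holds with a single constant on a neighborhood of $Q_0$ in $\cQ$. Both estimates hold near $Q_0$ if $Q_0(0)>0$.

\begin{proposition}\label{p:poly}
Let $Q_0\in\cQ$ vanish at $0$, with index $b$ and corank $\kappa$.
\begin{itemize}
\item[(a)] If $\kappa\le2$, then $(B_\gamma)$ holds near $Q_0$ for every $\gamma<\lambda(Q_0)$.
\item[(b)] If $b<(\nu-1)/4$ for an integer $\nu\ge5$, then $(R_\gamma)$ holds near $Q_0$ for every $\gamma<(m-\nu+3)/2$.
\end{itemize}
\end{proposition}

By a \emph{family} we mean a continuous function $g(w;Q)\ge0$, defined for $w$ near $0$ and $Q\in\cQ$ near $Q_0$, such that $g(\cdot\,;Q_0)$ has an isolated zero at $0$. It is \emph{analytic} if it is the restriction of an analytic function of $(w,Q)$. The exponent $\lambda(g)$ and the order of vanishing of $g$ refer to $Q=Q_0$. We say that $g$ has \emph{decay $\gamma$} if its sublevel sets satisfy $(R_\gamma)$ for small $\eps$ and $Q$ near $Q_0$.

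These sublevel sets lie in any prescribed neighborhood of $0$ once $\eps$ is small and $Q$ is close to $Q_0$. Moreover, $(R_\gamma)$ is trivial when $\eta/\eps$ is bounded below. Consequently the restriction to small $\eps$ is immaterial, and decay is preserved by changes of coordinates and by passing to a comparable family. Adding the square of a new variable raises the decay by $1/2$.

Let $g(\tau,v;Q)$ be an analytic family with $\tau\in\R$, and let $j$ be the order of $g(\tau,0;Q_0)$, which is even. By the Weierstrass theorem, after a translation in $\tau$ depending on $(v,Q)$,
\begin{equation}\label{e:wei}
g\asymp P:=\tau^j+a_2\tau^{j-2}+\dots+a_j ,
\end{equation}
where the $a_i(v;Q)$ are analytic and vanish at $(0;Q_0)$. All roots of $P$ are small, so $P\ge0$ for all real $\tau$. The function $K:=\max_i|a_i|^{j/i}$ is a family in the variable $v$, and a power of it is comparable to an analytic family. The following lemma is proved in Appendix \ref{s:app}.

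\begin{lemma}\label{l:red}
The family $g$ has decay $1/j$, and $\lambda(g)\le1/j+\lambda(K)$. If $j\ge4$ and $K$ has decay $\gamma'$, then $g$ has decay $\gamma$ for every
\[
\gamma<\min\Big\{\frac1{j-2},\ \frac1j+\gamma'\Big\}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:poly}]
Statement (a) follows from the analytic Splitting Lemma with parameters, applied to $m-2$ nondegenerate variables, and from Theorem \ref{t:kar}.

For (b), write $Q=|\xi|^2+g(w;Q)$, where $g$ is an analytic family in $\kappa$ variables. By \eqref{e:corank}, $\kappa\le\nu-2$. If $\kappa\le\nu-3$, the squares alone give the required decay. So let $\kappa=\nu-2\ge3$. Then
\[
\lambda(g)=\frac\kappa2-b>\frac{\kappa-1}4,
\]
and we must show that $g$ has decay $\gamma$ for every $\gamma<1/2$.

Since $\kappa/6\le(\kappa-1)/4$, the order of $g$ is exactly $4$. We choose the $\tau$-axis so that \eqref{e:wei} holds with $j=4$, and we set $H:=a_2^2+a_4$. Note that $a_4=P(0)\ge0$. The inequalities $P(\pm H^{1/4})\ge0$ give $|a_3|\le3H^{3/4}$; when $H=0$ this follows from $\tau^4+a_3\tau\ge0$. Hence $K\asymp H$, and $H$ is an analytic family in $\kappa-1$ variables. By Lemma \ref{l:red}, $\lambda(H)>(\kappa-2)/4$, and it suffices to show that $H$ has every decay less than $1/4$.

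The order $j'$ of $H$ is even and satisfies $(\kappa-1)/j'>(\kappa-2)/4$. So either $j'\le4$, or $j'=6$ and $\kappa=3$. In the first case $H$ has decay $1/4$ by Lemma \ref{l:red}.

In the second case we apply the lemma to $H$ with $j=6$. It produces a family $K'$ in one variable with $\lambda(K')>\frac14-\frac16=\frac1{12}$. Some power $(K')^r$ is comparable to an analytic family in one variable. The order of that family is $r/\lambda(K')$, so it has decay $\lambda(K')/r$. Thus $K'$ has decay $\lambda(K')>\frac1{12}$, and Lemma \ref{l:red} shows that $H$ has every decay less than $1/4$.
\end{proof}

\subsection{Sublevel sets of a smooth function}\label{s:smooth}
In this section $f\ge0$ is smooth on a bounded neighborhood $U_0$ of $0\in\R^k$, with $k\ge3$ and $f(0)=0$. Its index is $b=k/2-\hl$. For $U\subset U_0$ we write $V_U(\eps):=\vol\{z\in U:f(z)\le\eps\}$.

\begin{proposition}\label{p:loc}
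For every $\delta>0$ there are a neighborhood $U$ of $0$ and a constant $C$ such that the following holds for $0<\eta\le\eps\le1$.
\begin{itemize}
\item[(a)] If $b<5/4$ or $k=3$, then $V_U(\eta)\le C\eta^{\hl-\delta}$. Moreover $b\in\cI$.
\item[(b)] If $b<(\nu+1)/4$ for an integer $\nu\ge5$, then $V_U(\eta)\le C\eta^{-\delta}(\eta/\eps)^{(k-\nu+2)/2}\,V_{U_0}(\eps)$.
\end{itemize}
\end{proposition}

After a dilation we may assume that $U_0\supset[-2,2]^k$. Put $m=k-1$. A neighborhood of $0$ is covered by the cone $\{(v,s)\in\R^m\times\R:|v|_\infty\le s\}$ and its images under signed permutations of the coordinates. All these cones are treated in the same way.

Given an even $L$ and $(v,s)\in[-1,1]^k$, let $Q_{v,s}(u)$ be the Taylor polynomial of degree $L-1$ of $u\mapsto f(v+u,s)$ at $u=0$, plus $\Lambda|u|^L$. If the constant $\Lambda$ is large, then
\begin{equation}\label{e:tay}
f(v+u,s)+|u|^L\le Q_{v,s}(u)\le f(v+u,s)+2\Lambda|u|^L\qquad\text{for }|u|\le1 .
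\end{equation}
So these polynomials, for all the cones, belong to one set $\cQ$ as in Section \ref{s:poly}.

We say that a compact set $Z\subset\cQ$ is \emph{avoided} if, for some $J$, we have $\dist(Q_{v,s},Z)\ge s^J$ whenever $|v|_\infty\le s$ and $s>0$ is small. The empty set is avoided.

\begin{lemma}\label{l:avoid}
Let $Z\subset\cQ$ be a compact semialgebraic set of polynomials vanishing at $0$. If $\sup_Z\lambda(Q)<\hl$, then $Z$ is avoided.
\end{lemma}
\begin{proof}
Choose a rational $\gamma_0$ with $\sup_Z\lambda\le\gamma_0<\hl$. For $Q\in Z$, the function $W(Q,\eps)$ is semialgebraic in $\eps$, so Lemma \ref{l:W} gives $W(Q,\eps)\asymp\eps^{\lambda(Q)}$. Hence
\[
\Psi(Q):=\sup_{0<\eps\le1}\eps^{\gamma_0}/W(Q,\eps)
\]
is a finite semialgebraic function on $Z$. Let $Z_0=Z$, and let $Z_{i+1}$ be the closure of the set of discontinuities of $\Psi|_{Z_i}$. The dimension drops at each step, so the sequence ends with the empty set. By \eqref{e:loj}, there is $J$ such that
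\begin{equation}\label{e:strata}
V(Q,\eps)\ge c\,\dist(Q,Z_{i+1})^J\eps^{\gamma_0}\qquad\text{for }Q\in Z_i\setminus Z_{i+1},\quad 0<\eps\le1 .
\end{equation}

Suppose that $Z$ is not avoided. Then there is $i$ such that $Z_i$ is not avoided, while $Z_{i+1}$ is avoided with some exponent $J_1$. Set $D(s):=\min_{|v|_\infty\le s}\dist(Q_{v,s},Z_i)$. We claim that $D(s)=O(s^N)$ for every $N$. Indeed, replacing $f$ by its Taylor polynomial of degree $N+L$ at $0$ changes $D$ by $O(s^{N+1})$ and makes it semialgebraic. The new function is less than $s^N$ along a sequence $s\to0$, because $Z_i$ is not avoided. Being semialgebraic, it is less than $s^N$ for all small $s$.

Fix an even $N>\max\{J_1,L\}$. For every small $s$ there are $v$ with $|v|_\infty\le s$ and $Q\in Z_i$ with $\|Q-Q_{v,s}\|\le s^N$. Then $\dist(Q,Z_{i+1})\ge s^{J_1}/2$, and \eqref{e:strata} gives $V(Q,s^N)\ge cs^{JJ_1+N\gamma_0}$. If $|u|\le1$ and $Q(u)\le s^N$, then $|u|\le s^{N/L}\le s$, and by \eqref{e:tay} we get $f_N(v+u,s)\le Cs^N$. Integrating over $0<s\le\eps^{1/N}$, we obtain
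\[
\vol\{f_N\le C\eps\}\ge c\,\eps^{\gamma_0+(JJ_1+1)/N}.
\]
Thus $\lambda_N\le\gamma_0+(JJ_1+1)/N$. The exponents $J$ and $J_1$ do not depend on $N$, so $\hl\le\gamma_0$. This is a contradiction.
\end{proof}

We now transfer estimates from polynomials to $f$.

\begin{lemma}\label{l:transfer}
Let $\gamma,\delta>0$ be rational and let $L\ge m/\delta$. Let $E$ be the set of $Q_0\in\cQ$ near which $(R_\gamma)$ does not hold. Assume that $E$ is empty or that $\sup_E\lambda<\hl$. Then there is a neighborhood $U$ of $0$ such that, for every large even $N$, for small $\eta$ and for $\eta\le\eps\le1$,
\begin{equation}\label{e:transfer}
V_U(\eta)\le C_N\,\eta^{-4\delta}\big[(\eta/\eps)^\gamma V_{U_0}(\eps)+\eta^m\big]+\eta^{\lambda_N+o(1)} .
\end{equation}
The same is true for $(B_\gamma)$, with $(\eta/\eps)^\gamma V_{U_0}(\eps)$ replaced by $\eta^\gamma$.
\end{lemma}
\begin{proof}
Consider the semialgebraic function
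\[
\Phi(Q):=\sup_{0<\eta\le\eps\le1}\frac{\eta^\delta\,W(Q,\eta)}{(\eta/\eps)^\gamma W(Q,\eps)+\eta^m}\in[0,\infty].
\]
Let $Z$ be the set of points of $\cQ$ at which $\Phi$ is not locally bounded. It is compact and semialgebraic, and $Z\subset E$ by Lemma \ref{l:W}. By Lemma \ref{l:avoid}, $Z$ is avoided. So \eqref{e:loj} gives $J$ and $s_0$ such that $\Phi(Q_{v,s})\le Cs^{-J}$ for $|v|_\infty\le s\le s_0$. Using Lemma \ref{l:W} again,
\begin{equation}\label{e:slice}
V(Q_{v,s},\eta)\le Cs^{-J}\eta^{-2\delta}\big[(\eta/\eps)^\gamma V(Q_{v,s},\eps)+\eta^m\big].
\end{equation}

We may assume $(1+2\Lambda)\eta\le\eps$, since otherwise \eqref{e:transfer} is trivial. Let $V_s(\eps)$ be the $m$-dimensional volume of $\{v\in[-2,2]^m:f(v,s)\le\eps\}$. By \eqref{e:tay}, $V(Q_{v,s},\eps)\le V_s(\eps)$.

Cover the cube $\{|v|_\infty\le s\}$ by at most $C\eta^{-m/L}\le C\eta^{-\delta}$ balls of radius $\eta^{1/L}$ with centers in the cube. In the ball with center $v$, the inequality $f(v+u,s)\le\eta$ implies $Q_{v,s}(u)\le(1+2\Lambda)\eta$. By \eqref{e:slice}, the part of $\{f\le\eta\}$ in this cube has volume at most
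\[
Cs^{-J}\eta^{-3\delta}\big[(\eta/\eps)^\gamma V_s(\eps)+\eta^m\big].
\]
For $N\ge J/\delta$, integration over $\eta^{1/N}\le s\le s_0$ gives the first term of \eqref{e:transfer}. On the remaining part of the cone we have $s\le\eta^{1/N}$, so $f\le\eta$ implies $f_N\le C_N\eta$. This gives the last term.

For $(B_\gamma)$ the proof is the same, with $\eta^\gamma+\eta^m$ as the denominator in $\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:loc}]
Note that $\hl\le k/2<m$.

\emph{The estimate in (a).} We may assume $\hl>0$. Take a rational $\gamma$ with $0<\gamma<\hl$, and suppose that $(B_\gamma)$ does not hold near $Q$. If $Q$ has corank at most $2$, then $\lambda(Q)\le\gamma$ by Proposition \ref{p:poly}(a). Otherwise $k\ge4$, so $b<5/4$, and \eqref{e:corank} gives
\[
\lambda(Q)\le\frac m2-\frac34=\frac k2-\frac54<\hl .
\]
Hence Lemma \ref{l:transfer} applies and yields $V_U(\eta)\le C\eta^{\gamma-4\delta}$. Here $\delta$ and $\hl-\gamma$ are arbitrarily small.

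\emph{Proof that $b\in\cI$.} This is clear if $\hl=\lambda_N$ for some $N$, so assume $\hl<\lambda_N$ for all $N$. Take a rational $\gamma>\hl$ and a small rational $\delta$ with $4\delta<\min\{\gamma,m\}-\hl$. The conclusion of Lemma \ref{l:transfer} for $(B_\gamma)$ would contradict \eqref{e:low}. So there is $Q$ with $\lambda(Q)>\hl-\delta$ near which $(B_\gamma)$ does not hold.

The index of $Q$ is less than $b-\frac12+\delta$. For small $\delta$, either this is less than $3/4$ or $m=2$. In both cases $Q$ has corank at most $2$, and Proposition \ref{p:poly}(a) gives $\lambda(Q)\le\gamma$. Letting $\gamma\to\hl$, we see that $b-\frac12$ is a limit of indices $1-\lambda(g)$ of isolated analytic minima $g$ in two variables.

If $b-\frac12$ is itself such an index, then $b$ is the index of $g+w_1^4+w_2^4$. Otherwise, by Theorem \ref{t:acc}, $b=\frac32-\frac1j$ or $b=\frac32$. These are the indices of $w_1^{2j}+w_2^{4j}+w_3^{4j}$ and of $w_1^4+\dots+w_6^4$.

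\emph{Proof of (b).} Let $\gamma_*=(k-\nu+2)/2$. The claim is trivial if $\gamma_*\le0$, so take a rational $\gamma$ with $0<\gamma<\gamma_*$. If $(R_\gamma)$ does not hold near $Q$, then $Q$ has index at least $(\nu-1)/4$ by Proposition \ref{p:poly}(b). Thus
\[
\lambda(Q)\le\frac m2-\frac{\nu-1}4=\frac k2-\frac{\nu+1}4<\hl ,
\]
and Lemma \ref{l:transfer} applies. Since $\nu\ge5$, we also have $\hl>\frac k2-\frac{\nu+1}4\ge\gamma_*$. By \eqref{e:low},
\[
\eta^m+\eta^{\lambda_N}\le2(\eta/\eps)^{\hl}\,\eps^{\hl}\le C\eta^{-\delta}(\eta/\eps)^\gamma V_{U_0}(\eps).
\]
So \eqref{e:transfer} becomes
\[
V_U(\eta)\le C\eta^{-5\delta}(\eta/\eps)^\gamma V_{U_0}(\eps)\le C\eta^{-5\delta-(\gamma_*-\gamma)}(\eta/\eps)^{\gamma_*}V_{U_0}(\eps).
\]
Again $\delta$ and $\gamma_*-\gamma$ are arbitrarily small.
\end{proof}

\subsection{Asymptotics of the amplitude}\label{s:direct}
For $z\in\Gamma$, let $b(z)$ be the index of $h$ at $z$. By \eqref{e:low}, Theorem \ref{t:mol} and Lemma \ref{l:lap}, we have $b(z)\le\beta$ for all $z\in\Gamma$.

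\emph{The case $\beta<5/4$.} Proposition \ref{p:loc}(a) applies at every point of $\Gamma$ (if $n=2$, we first add a square). Applying \eqref{e:low} at the points $z'\in\Gamma$ near $z$, we get $b(z')\le b(z)+\delta$. So $b$ is upper semicontinuous on $\Gamma$, and it attains a maximum $b_*\in\cI$. A finite covering of $\Gamma$ gives $V(\eta)\le C_\delta\eta^{n/2-b_*-\delta}$ for every $\delta>0$. Together with \eqref{e:low}, this means $V(\eta)=\eta^{n/2-b_*+o(1)}$. Hence $A(t)\simeq t^{-b_*}$ and $\beta=b_*$, which is (i).

\emph{The case $\beta\ge5/4$.} Here $n\ge3$. Let $\nu=\lfloor4\beta\rfloor$ and $\gamma=(n-\nu+2)/2$. We have $\nu\ge5$ and $b(z)<(\nu+1)/4$ on $\Gamma$. Proposition \ref{p:loc}(b) and a finite covering give, for every $\delta>0$,
\[
\eta^{-\gamma}V(\eta)\le C_\delta\,\eta^{-\delta}\,\eps^{-\gamma}V(\eps),\qquad0<\eta\le\eps\le1 .
\]
The function $\mu(\sigma):=\inf_{\sigma\le\eps\le1}\eps^{-\gamma}V(\eps)$ is nondecreasing, bounded and right continuous. It is therefore the distribution function of a finite measure on $[0,1]$. The last inequality says that $V(\sigma)=\sigma^{\gamma+o(1)}\mu(\sigma)$. By Lemma \ref{l:lap}, $\cL_V(t)\simeq t^\gamma\cL_\mu(t)$. Thus
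\[
A(t)\simeq t^{\gamma-n/2}\cL_\mu(t)=t^{1-\nu/2}\cL_\mu(t),
\]
which is (ii). \qed

\begin{remark}
If $n\le4$, the Splitting Lemma reduces $h$ near each point of $\Gamma$ to a function of three variables. The argument of the first case then applies for any $\beta$, and gives $A\simeq t^{-\beta}$ with $\beta\in\cI$. So five, the dimension of the first examples below, is the least dimension in which the power law can fail.
\end{remark}

\begin{remark}
We used only Theorem \ref{t:mol} and the smoothness of $h$ near $\Gamma$. The alternative (i)--(ii) therefore holds for the Laplace integral of any smooth nonnegative phase with a nonempty compact zero set. By \cite[Corollary 1.6]{NS}, it also holds on complete sub-Riemannian manifolds whenever all minimizers from $x$ to $y$ are strongly normal.
\end{remark}

\subsection{Perturbations of the round sphere}\label{s:sphere}
The next lemma is a version of the realization results of \cite{Bel,NS}. We prove it in order to obtain metrics close to the round one.

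\begin{lemma}\label{l:metric}
Let $f\ge0$ be a smooth germ at $0\in\R^{n-1}$ which vanishes only at $0$. There are metrics on $S^n$, conformal and arbitrarily $C^\infty$-close to the round metric $g_0$, for which the poles $x,y$ are joined by a single minimizing geodesic and
\[
A(t)\asymp t^{-(n-1)/2}\int e^{-f(w)/t}\,dw ,
\]
where the integral is over a small neighborhood of $0$.
\end{lemma}
\begin{proof}
Use polar coordinates $(r,\theta)\in[0,\pi]\times S^{n-1}$ centered at $x$. In a chart of $S^{n-1}$ consider $f(c\theta)$ for small $c>0$, and glue it to the constant $c$ with a fixed cutoff. This gives a function $\tilde f\ge0$ on $S^{n-1}$ with a single zero, which tends to $0$ in $C^\infty$ as $c\to0$. Put $G=(\pi^2/4+\tilde f)^{1/2}-\pi/2$.

Let $\chi(r)=\chi(\pi-r)$ be smooth, nondecreasing on $[0,\pi/2]$, equal to $0$ near $0$ and to $1$ on $[\pi/3,2\pi/3]$. With gradients taken for $g_0$, define
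\[
u_+=r+\chi G,\qquad u_-=\pi-r+\chi G,\qquad
g=\begin{cases}|\nabla u_+|^2g_0&\text{for }r\le2\pi/3,\\ |\nabla u_-|^2g_0&\text{for }r\ge\pi/3.\end{cases}
\]
The two definitions agree on the overlap. The metric $g$ is smooth, satisfies $g\ge g_0$, and tends to $g_0$ as $c\to0$. The meridian $\theta$ has length at least $\pi+2G(\theta)$, and length exactly $\pi$ if $G(\theta)=0$. Hence $d(x,y)=\pi$, and there is exactly one minimizing geodesic.

Let $z$ be close to its midpoint. On $\{0<r\le2\pi/3\}$ the function $u_+$ has unit gradient for $g$. So a path from $x$ to $z$ which stays in $\{r\le2\pi/3\}$ has length at least $u_+(z)$. A path which leaves this region has length at least $2\pi/3>u_+(z)$. The descending gradient line of $u_+$ from $z$ reaches $x$, because $\partial_ru_+\ge1$, and it has length $u_+(z)$. Thus $d(x,z)=u_+(z)$, and likewise $d(z,y)=u_-(z)$. It follows that near the midpoint
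\[
h=(r-\pi/2)^2+(\pi/2+G)^2-\pi^2/4=(r-\pi/2)^2+f(c\theta).
\]
We conclude by Theorem \ref{t:mol}.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{t:main}]
In case (i), apply Lemma \ref{l:metric} to a polynomial of index $\beta$.

In case (ii), let $n=\lfloor4\beta\rfloor\ge5$ and $q=(n-4)/2>0$. We are given $F\simeq t^{1-n/2}\cL_\mu$ with lower exponent at least $n/4$, so
\begin{equation}\label{e:hyp}
\cL_\mu(t)\ge t^{q/2+o(1)}.
\end{equation}
For $(u,s)\in\R^{n-2}\times\R$ we take
\[
f(u,s)=\big(|u|^2-\varphi(s)\big)^2+e^{-1/|s|},
\]
with $\varphi$ defined as follows. For $j\ge1$ let $\sigma_j=e^{-\sqrt j}$. Let $\omega_j\ge0$ be a fixed bump function, rescaled so that its support lies inside the interval $[(j+1)^{-1/2},j^{-1/2}]$. On this interval $\sigma_{j+1}\le e^{-1/s}\le\sigma_j$. Set
\[
\varphi:=\sum_{j\ge1}\mu(\sigma_j)^{1/q}\,e^{-j^{1/4}}\,\omega_j .
\]
Each derivative of $\omega_j$ grows polynomially in $j$, so $\varphi$ is smooth and flat at $0$. Thus $f$ is smooth and vanishes only at the origin.

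With $\rho=|u|^2$, the radial measure is a constant times $\rho^q\,d\rho$. Hence, uniformly for small $s$,
\[
\int e^{-(|u|^2-\varphi)^2/t}\,du\asymp t^{1/2}\big(\varphi^q+t^{q/2}\big).
\]
By Lemma \ref{l:metric} and \eqref{e:hyp}, it remains to show that
\[
I(t):=\int\exp\big(-e^{-1/|s|}/t\big)\,\varphi(s)^q\,ds\simeq\cL_\mu(t).
\]
The weights $w_j=e^{-qj^{1/4}}\int\omega_j^q$ are summable and satisfy $w_j=\sigma_j^{o(1)}$. Summing over the large values of $j$, we have
\[
\sum_jw_j\,\mu(\sigma_j)e^{-\sigma_j/t}\le I(t)\le\sum_jw_j\,\mu(\sigma_j)e^{-\sigma_{j+1}/t}.
\]
Let $T=\log(1/t)$. We have $\sigma_j\le2\sigma_{j+1}$ and $\sigma_j-\sigma_{j+1}\le C\sigma_j/\log(1/\sigma_j)$. So $\sigma_j-\sigma_{j+1}=O(t\sqrt T)$ whenever $\sigma_{j+1}\le tT^{3/2}$. These terms contribute at most $Ce^{C\sqrt T}\cL_\mu(t)$ to the upper sum, and the others contribute $O(e^{-T^{3/2}})$.

For the lower bound, let $t\le\sigma\le tT^{3/2}$ and choose $j$ with $\sigma_{j+1}<\sigma\le\sigma_j$. The $j$-th term of the lower sum is at least $t^{o(1)}\mu(\sigma)e^{-\sigma/t}$, uniformly in $\sigma$. Lemma \ref{l:lap} now gives $I\simeq\cL_\mu$.
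\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pairs}]
The conditions are necessary because $\cL_\mu$ is bounded. Pairs of the first kind occur by Theorem \ref{t:main}. Given a pair of the second kind, put
\[
a=\tfrac12\lfloor4\beta\rfloor-1-\overline\beta,\qquad a'=\tfrac12\lfloor4\beta\rfloor-1-\beta,
\]
so that $0\le a\le a'$. Let $\eps_i=e^{-i!}$, and choose $\mu$ with $\mu([0,\sigma))=\min\{\sigma^a,\eps_i^{a'}\}$ for $\eps_{i+1}<\sigma\le\eps_i$. Then $\log\mu(\sigma)/\log\sigma$ has lower limit $a$ and upper limit $a'$. By Lemma \ref{l:lap}, the function $t^{1-\lfloor4\beta\rfloor/2}\cL_\mu$ has exponents $(\beta,\overline\beta)$, and Theorem \ref{t:main} applies.
\end{proof}

\begin{remark}\label{r:jets}
In case (ii) the Taylor series of $f$ is $|u|^4$, whatever $\mu$ is. Hence any two exponents in $[\frac54,\frac32)$ are realized by metrics on $S^5$ which agree to infinite order along their common, unique minimizing geodesic. The power of $t$ in the heat kernel is thus not determined by the curvature and all its derivatives along that geodesic.

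On $S^2$, Lemma \ref{l:metric} with $f(s)=e^{-1/|s|}$ gives $A\asymp t^{-1/2}/\log(1/t)$. So the factor $t^{o(1)}$ is needed in case (i) as well.
\end{remark}

\appendix
\section{Proof of Lemmas}\label{s:app}

\begin{proof}[Proof of Lemma \ref{l:W}]
We say that $S\subset\R^m$ contains a \emph{stack} of size $(a_1,\dots,a_m)$ if, for all $u_1$ in some open interval of length $a_1$, the slice $S_{u_1}$ contains a stack of size $(a_2,\dots,a_m)$. For $m=0$ this means that $S$ is nonempty. Let $W(P)$ be the supremum of $a_1\cdots a_m$ over the stacks in $S_P$, or $0$ if there are none. It is semialgebraic by Tarski--Seidenberg, and $W(P)\le\vol(S_P)$ by Fubini.

We prove the lower bound by induction on $m$, the case $m=0$ being trivial. Let $S=S_P$ and $\vartheta=\vol(S)>0$. The slices of volume less than $\vartheta/4$ carry at most half of the volume. By induction, each of the other slices contains a stack whose sides have product at least $c\,\vartheta^\delta\vol(S_{u_1})$. These sides lie between $c\,\vartheta^{1+\delta}$ and $2$. Rounding them down to powers of $2$, we are left with $O(\vartheta^{-\delta})$ possible sizes $a'=(a_2,\dots,a_m)$.

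Let $E(a')$ be the set of $u_1$ for which $S_{u_1}$ contains a stack of size $a'$. Then
\[
\sum_{a'}|E(a')|\,a_2\cdots a_m\ge c\,\vartheta^{1+\delta},
\]
so one term is at least $c\,\vartheta^{1+2\delta}$. The sets $E(a')$ belong to a semialgebraic family of subsets of $\R$, so they have a bounded number of components. Hence $E(a')$ contains an interval of length $c|E(a')|$, and $W(P)\ge c\,\vartheta^{1+2\delta}$.

The last assertion follows by distinguishing the cases $\vartheta\le\eta^m$ and $\vartheta>\eta^m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:red}]
We use the Remez inequality: a complex polynomial $p$ of degree at most $j$ satisfies
\[
|\{\tau\in I:|p(\tau)|\le\eta\}|\le C_j\Big(\frac{\eta}{\sup_I|p|}\Big)^{1/j}|I|
\]
on every real interval $I$. Fix $(v,Q)$, and let $\ell(\eta)$ be the length of $\{\tau\in\R:P(\tau)\le\eta\}$. For $0<\eta\le\eps$ we claim that
\begin{align}
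&\ell(\eta)\le C(\eta/\eps)^{1/j}\ell(\eps),\label{e:a1}\\
&\ell(\eps)\le C\eps^{1/j},\qquad\text{and}\qquad\ell(j\eps)\ge\eps^{1/j}\quad\text{if }K\le\eps,\label{e:a2}\\
&\ell(\eta)\le C(\eta/\eps)^{1/(j-2)}\ell(\eps)\quad\text{if }K\ge\eps\text{ and }j\ge4.\label{e:a3}
\end{align}
For \eqref{e:a1}, apply the Remez inequality on each component of $\{P\le\eps\}$. For \eqref{e:a2}, note that each point of $\{P\le\eps\}$ is within $\eps^{1/j}$ of a root, and that $P\le j\eps$ for $|\tau|\le\eps^{1/j}$ when $K\le\eps$.

For \eqref{e:a3}, we rescale so that $K=1$. The nonnegative polynomials of the form \eqref{e:wei} with $K=1$ form a compact set. Their real roots have even multiplicity. A root of multiplicity $j$ would force $P=\tau^j$, since the roots sum to zero. So all real roots have multiplicity at most $j-2$. By compactness, there is $r_0>0$ such that every disc with real center and radius $2r_0$ contains at most $j-2$ roots.

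The set $\{P\le\eps\}$ is uniformly bounded. On any subinterval $I$ of length at most $r_0$, the polynomial $P$ is therefore comparable to the modulus of a polynomial of degree at most $j-2$. A nondegenerate component of $\{P\le\eps\}$ either has length at most $r_0$, or splits into intervals of length between $r_0/2$ and $r_0$. In the first case $\sup_IP=\eps$. In the second case $\sup_IP\ge c\ge c\,\eps$ on each piece. The Remez inequality gives \eqref{e:a3}.

We now integrate in $v$. By \eqref{e:a1}, $g$ has decay $1/j$. Put $V_P(\eps)=\vol\{P\le\eps\}$ and $V_K(\eps)=\vol\{K\le\eps\}$. By \eqref{e:a2},
\begin{equation}\label{e:a4}
\eps^{1/j}V_K(\eps)\le V_P(j\eps),
\end{equation}
which gives $\lambda(g)\le1/j+\lambda(K)$.

Assume that $j\ge4$ and that $K$ has decay $\gamma'$. We split $V_P(\eta)=\int\ell(\eta)\,dv$ according to the size of $K$.
\begin{itemize}
\item By \eqref{e:a3}, the region $\{K>\eps\}$ contributes at most $C(\eta/\eps)^{1/(j-2)}V_P(\eps)$.
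\item By \eqref{e:a2}, the region $\{K\le\eta\}$ contributes at most
\[
C\eta^{1/j}V_K(\eta)\le C(\eta/\eps)^{1/j+\gamma'}\eps^{1/j}V_K(\eps).
\]
\item Let $r=2^{-l}\eps\ge\eta$ with $l\ge0$. On the region $\{\max(\eta,r/2)<K\le r\}$ we use \eqref{e:a3} at the level $K$, and then \eqref{e:a2}. This region contributes at most
\[
C(\eta/r)^{1/(j-2)}r^{1/j}V_K(r)\le C(\eta/r)^{1/(j-2)}(r/\eps)^{1/j+\gamma'}\eps^{1/j}V_K(\eps).
\]
\end{itemize}
There are $O(1+\log(\eps/\eta))$ values of $l$. Summing and using \eqref{e:a4}, we get $V_P(\eta)\le C(\eta/\eps)^\gamma V_P(j\eps)$ for every $\gamma<\min\{\frac1{j-2},\frac1j+\gamma'\}$. Hence $g$ has decay $\gamma$.
\end{proof}

\end{document}
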